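# A short proof of the adjustment criterion for CPDAGs with background knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Perković, Kalisch and Maathuis (2017) that the b-adjustment criterion is sound and complete for maximally oriented partially directed acyclic graphs (maximal PDAGs). The proof covers arbitrary sets of treatments and outcomes. For soundness, we minimize over walks in a proper back-door graph, which removes most of the case analysis of the original proof. For completeness, we splice two represented DAGs along an ancestral set. Like the original, our proof reduces the theorem to the known case of a single DAG, and we include a short proof of that case as well. The only results taken without proof are Meek's completeness theorem and the soundness and completeness of d-separation.

## 1 INTRODUCTION

Covariate adjustment in a known causal directed acyclic graph (DAG) is characterized by the criterion of Shpitser et al. (2010). Data and background knowledge usually determine only a set of DAGs, which is summarized by a maximal PDAG (Meek, 1995). Perković, Kalisch and Maathuis (2017), henceforth PKM, proved that their b-adjustment criterion describes exactly the sets that are valid for adjustment in all of these DAGs.

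The main difficulty is that a path which causes bias in a represented DAG need not be recognizable in the maximal PDAG. Consider the graph with edges $X\to U\leftarrow Y$, $X\to S\leftarrow Y$ and $U-S$. The path $X\to U\leftarrow Y$ is d-connecting given $\{S\}$ in the DAG with $U\to S$, but it is blocked in the maximal PDAG. A path can also fail to be of definite status. One must therefore modify the path while keeping it proper, non-causal and d-connecting.

Earlier proofs do this by choosing a shortest such path whose colliders are closest to the conditioning set. The technique goes back to Zhang (2006). It is used by Perković et al. (2018) for completed PDAGs (CPDAGs) and by PKM for maximal PDAGs. Van der Zander and Liśkiewicz (2016) treat graphs without partially directed cycles. Later work studies efficiency (Henckel et al., 2022), general identification (Perković, 2020) and conditional effects (LaPlante and Perković, 2024). We are not aware of a second proof of the full theorem.

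PKM's proof consists of six lemmas (their C.1–C.6), supported by three lemmas on paths and an orientation lemma of Rothenhäusler et al. (2018). Most of the work is in C.4–C.6. There, one checks that shortcuts remain non-causal, considers four ways in which a shortcut can be blocked, and considers five positions for a node that replaces a collider.

We keep the extremal choice, but make it among *walks in the proper back-door graph* of van der Zander et al. (2014). A competing walk may repeat nodes and revisit the treatments, and it need not be shown to be non-causal. The four blocking cases reduce to one observation: a shortcut must have its tail in the conditioning set. The five positions need not be distinguished at all. Walks are themselves a standard tool for d-separation (Shachter, 1998; for CPDAGs, see Henckel et al., 2024).

**Section 2** fixes terminology. **Section 3** gives the two facts about possibly causal paths that we need. One is the orientation lemma, which we prove by a brief exchange argument. **Section 4** states the theorem and the two lemmas that reduce it to DAGs, and **Section 5** records some by-products. The supplement contains the proofs, none of which assumes a lemma of PKM.

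## 2 PRELIMINARIES

**Graphs, walks and paths.** Graphs have a finite node set $\mathbf V$ and at most one edge, directed or undirected, between two nodes. The *tail* of $A\to B$ is $A$. A *walk* is a sequence $\langle V_0,\dots,V_k\rangle$, $k\ge0$, in which consecutive nodes are adjacent. A *path* is a walk without repeated nodes. It is *chordless* if only consecutive nodes are adjacent. We write $p(A,B)$ for a subpath and $\oplus$ for concatenation. A path from $\mathbf X$ to $\mathbf Y$ is *proper* if no node after the first is in $\mathbf X$.

**Ancestral relationships.** A *backward edge* of a path is an edge $V_i\leftarrow V_j$ of the graph with $i<j$, whether or not it lies on the path. A path is *b-possibly causal* if it has no backward edge, and *b-non-causal* otherwise. It is *causal* if it has the form $V_0\to\dots\to V_k$. The other paths of a DAG are *non-causal*. Ancestors ($\mathrm{An}$) and descendants ($\mathrm{De}$) are defined by causal paths, and *b-possible descendants* by b-possibly causal paths, with length zero allowed. We write $\mathrm{Pa}$ for parents. A set is *ancestral* if it contains the parents of all its nodes.

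**Definite status and blocking.** An occurrence $V_i$, $0<i<k$, on a walk is a *collider* if $V_{i-1}\to V_i\leftarrow V_{i+1}$. On a path, $V_i$ is *shielded* if $V_{i-1}$ and $V_{i+1}$ are adjacent. It is a *definite non-collider* if it is the tail of an edge on the path, or if it is unshielded and $V_{i-1}-V_i-V_{i+1}$. Colliders and definite non-colliders are of *definite status*, and a path is of definite status if all its non-endpoint nodes are. Such a path, with endpoints outside $\mathbf Z$, is *d-connecting* given $\mathbf Z$ if no definite non-collider is in $\mathbf Z$ and each collider has a descendant in $\mathbf Z$. If not, it is *blocked*. In a DAG, $\mathbf Z$ *d-separates* two sets if it blocks all paths between them.

**Maximal PDAGs.** A *maximal PDAG* is a graph without directed cycles that is closed under the rules of Meek (1995). This means that it has none of the following induced subgraphs:

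- (R1) $A\to B-C$;
- (R2) $A\to B\to C$ with $A-C$;
- (R3) $B\to D\leftarrow C$ with $A-B$, $A-C$, $A-D$;
- (R4) $B\to C\to D$ with $A-B$, $A-C$, $A-D$.

We write $[\mathcal G]$ for the set of DAGs that have the same adjacencies and unshielded colliders as $\mathcal G$ and contain its directed edges. Throughout, $\mathcal G$ is a causal maximal PDAG, that is, one that represents a causal DAG. In particular, $[\mathcal G]\ne\emptyset$. We identify a path in $\mathcal G$ with the same node sequence in any $\mathcal D\in[\mathcal G]$.

**Theorem 2.1** (Meek, 1995). *If $A-B$ is in $\mathcal G$, then some DAG in $[\mathcal G]$ contains $A\to B$.*

**Two elementary facts.** Let $\mathcal D\in[\mathcal G]$.

- (F1) A causal path in $\mathcal D$ is b-possibly causal in $\mathcal G$, since a backward edge would close a directed cycle in $\mathcal D$.
- (F2) An unshielded node on a path in $\mathcal G$ is of definite status, by R1. A node of definite status has the same status in $\mathcal D$, by the definition of $[\mathcal G]$.

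**Consistent densities.** A density $f$ is *consistent* with a causal DAG if it equals $\prod_{V\in\mathbf V}f(v\mid \mathrm{pa}(v))$ and, under any intervention $do(\mathbf x)$, the density of $\mathbf V\setminus\mathbf X$ is $\prod_{V\notin\mathbf X}f(v\mid \mathrm{pa}(v))$ evaluated at $\mathbf X=\mathbf x$ (Pearl, 2009). It is consistent with $\mathcal G$ if it is consistent with a causal DAG in $[\mathcal G]$.

## 3 REALIZING POSSIBLY CAUSAL PATHS IN MAXIMAL PDAGS

The two lemmas of this section give, for each node $W$, a single DAG in which all b-possible descendants of $W$ are descendants of $W$.

**Lemma 3.1** (cf. Rothenhäusler et al., 2018). *For every node $W$ there is a DAG $\mathcal D_W\in[\mathcal G]$ in which each undirected edge $W-S$ of $\mathcal G$ is oriented as $W\to S$.*

We fix one such DAG for each $W$.

**Lemma 3.2.** *Every b-possibly causal path from $W$ to $V$ in $\mathcal G$ has a subsequence that is a chordless b-possibly causal path from $W$ to $V$. Such a path has no collider in any $\mathcal D\in[\mathcal G]$. It is causal in $\mathcal D$ whenever its first edge points away from $W$ in $\mathcal D$. In particular, it is causal in $\mathcal D_W$.*

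## 4 ADJUSTMENT IN MAXIMAL PDAGS

Fix pairwise disjoint node sets $\mathbf X$, $\mathbf Y$ and $\mathbf Z$. All notions below are relative to $(\mathbf X,\mathbf Y)$, and d-connection is always given $\mathbf Z$.

**Definition 4.1 (Adjustment set).** The set $\mathbf Z$ is an adjustment set in $\mathcal G$ if every density $f$ consistent with $\mathcal G$ satisfies
$$f(\mathbf y\mid do(\mathbf x))=\int f(\mathbf y\mid\mathbf x,\mathbf z)f(\mathbf z)\,d\mathbf z .$$
For $\mathbf Z=\emptyset$, the right side is $f(\mathbf y\mid\mathbf x)$. As usual, the identity is understood up to null sets and where the right side is defined, that is, where $f(\mathbf z)>0$ implies $f(\mathbf x,\mathbf z)>0$.

**Definition 4.2 (b-adjustment criterion; PKM).** A node is *forbidden* in $\mathcal G$ if it is a b-possible descendant of some $W\notin\mathbf X$ on a proper b-possibly causal path from $\mathbf X$ to $\mathbf Y$. The criterion consists of three conditions:

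- **(b-amenability)** No proper b-possibly causal path from $\mathbf X$ to $\mathbf Y$ begins with an undirected edge.
- **(b-forbidden set)** No node of $\mathbf Z$ is forbidden.
- **(b-blocking)** No proper b-non-causal definite status path from $\mathbf X$ to $\mathbf Y$ is d-connecting.

**Theorem 4.3** (PKM, Theorem 4.4). *Let $\mathbf X,\mathbf Y,\mathbf Z$ be any pairwise disjoint node sets of a causal maximal PDAG $\mathcal G$. The set $\mathbf Z$ is an adjustment set in $\mathcal G$ exactly when it satisfies the b-adjustment criterion in $\mathcal G$.*

In a DAG, b-amenability is automatic, the b-possibly causal paths are the causal paths, and every path is of definite status. Definition 4.2 then becomes the usual adjustment criterion.

**Theorem 4.4** (Shpitser et al., 2010; in this form, Perković et al., 2018). *The equivalence in Theorem 4.3 holds when $\mathcal G$ is a DAG.*

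PKM cite this result, and a reader who does the same can skip its proof in Section C. What remains is purely graphical.

**Lemma 4.5.** *If $\mathbf Z$ satisfies the criterion in $\mathcal G$, then it does so in every DAG in $[\mathcal G]$.*

**Lemma 4.6.** *If $\mathbf Z$ satisfies the criterion in every DAG in $[\mathcal G]$, then it does so in $\mathcal G$.*

**Example 4.7.** Let $\mathcal G$ consist of $X-V-Y$ and $X\to Y$, so that b-amenability fails. The DAG $\mathcal D_X$ contains either $X\to V\to Y$ or $X\to V\leftarrow Y$, and $V$ is forbidden in both. The DAG $\mathcal D_V$ contains $X\leftarrow V\to Y$, which only $V$ can block. Hence no set satisfies the criterion in both $\mathcal D_X$ and $\mathcal D_V$. The proof of Lemma 4.6 applies this comparison to an arbitrary failure of b-amenability.

## 5 DISCUSSION

The proof shows where maximal orientation is needed. Lemma 4.5 uses only R1, so the criterion is sound for every partially directed graph that represents a DAG and is closed under R1. The other rules enter once, through Theorem 2.1 in the proof of Lemma 3.1.

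The argument also recovers the fact behind PKM's algorithms (their Lemma C.3). Suppose that the first two conditions hold in $\mathcal G$. If b-blocking fails in one represented DAG, it fails in $\mathcal G$ by Lemma 4.5. It then fails in every represented DAG, by the last paragraph of the proof of Lemma 4.6. Thus b-blocking can be tested in any single DAG of $[\mathcal G]$.

# SUPPLEMENT

## A PROOFS FOR SECTION 3

**Proof of Lemma 3.1.** PKM take this statement from Rothenhäusler et al. (2018), who orient edges one at a time and track the consequences of Meek's rules. We use an exchange argument instead.

Choose $\mathcal D\in[\mathcal G]$ so that $\mathbf A=\mathrm{An}(W,\mathcal D)$ is as small as possible. Suppose that $S-W$ is in $\mathcal G$ and $S\to W$ is in $\mathcal D$. By Theorem 2.1, some $\mathcal D_1\in[\mathcal G]$ contains $W\to S$. Form $\mathcal D_2$ by orienting the edges inside $\mathbf A$ as in $\mathcal D_1$ and all other edges as in $\mathcal D$.

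No edge of $\mathcal D_2$ enters $\mathbf A$ from outside. A directed cycle would therefore lie inside $\mathbf A$ or outside it, hence in $\mathcal D_1$ or in $\mathcal D$. So $\mathcal D_2$ is a DAG, and it contains all directed edges of $\mathcal G$. The edges into any given node are all in $\mathcal D_1$ or all in $\mathcal D$, so there is no new unshielded collider. Hence $\mathcal D_2\in[\mathcal G]$.

But $S\in\mathbf A$ and $W\to S$ is in $\mathcal D_2$. Thus $\mathrm{An}(W,\mathcal D_2)\subseteq\mathbf A\setminus\{S\}$, a contradiction. We may therefore take $\mathcal D_W=\mathcal D$. $\square$

**Proof of Lemma 3.2.** This is the standard shortening argument (cf. Zhang, 2008, Lemma B.1; PKM, Lemma 3.6). Take a shortest subsequence that is a path from $W$ to $V$. It is chordless, and it has no backward edge in $\mathcal G$. A collider on it in $\mathcal D$ would be unshielded, hence a collider in $\mathcal G$, and would give a backward edge. Finally, a path in a DAG that starts with a forward edge and has no collider is causal. $\square$

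## B PROOFS FOR SECTION 4

The proof of Theorem 4.3 comes first. It is followed by that of Lemma 4.5, which uses no other lemma, and that of Lemma 4.6, which uses Section 3.

**Proof of Theorem 4.3.** By definition, $\mathbf Z$ is an adjustment set in $\mathcal G$ exactly when it is one in every DAG in $[\mathcal G]$. By Theorem 4.4, this means that $\mathbf Z$ satisfies the criterion in every such DAG. By Lemmas 4.5 and 4.6, this is equivalent to the criterion in $\mathcal G$. $\square$

**Proof of Lemma 4.5.** This proof replaces PKM's Lemmas C.4–C.6. The two moves, skipping a node and moving a collider towards $\mathbf Z$, also appear there. The difference is the class over which we minimize.

Fix $\mathcal D\in[\mathcal G]$. Arrows and colliders refer to $\mathcal D$ unless $\mathcal G$ is named. Let $\mathbf A=\mathrm{An}(\mathbf Z,\mathcal D)$, and let $\mathbf C$ be the set of nodes outside $\mathbf X$ on proper causal paths from $\mathbf X$ to $\mathbf Y$ in $\mathcal D$. By (F1), a node that is forbidden in $\mathcal D$ is forbidden in $\mathcal G$. So the b-forbidden set condition holds in $\mathcal D$, which says that
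$$\mathbf C\cap\mathbf A=\emptyset. \tag{1}$$

It remains to prove b-blocking in $\mathcal D$. Let $\mathcal D'$ be the proper back-door graph, obtained from $\mathcal D$ by deleting all edges from $\mathbf X$ into $\mathbf C$. Call a walk from $\mathbf X$ to $\mathbf Y$ in $\mathcal D'$ *open* if

- (O1) none of its edges has its tail in $\mathbf Z$, and
- (O2) all of its colliders are in $\mathbf A$.

Suppose that $\mathcal D$ has a proper non-causal d-connecting path from $\mathbf X$ to $\mathbf Y$. Only its first edge could be missing from $\mathcal D'$. If that edge pointed into a node of $\mathbf C$, then the path, being non-causal, would have a first collider. That collider would be in $\mathbf A$ and descend from $\mathbf C$, contrary to (1). So the path is an open walk.

Among the shortest open walks, choose $p=\langle V_0,\dots,V_k\rangle$ to minimize the sum of the distances of its colliders to $\mathbf Z$. Here distance is the length of a shortest causal path in $\mathcal D$. We show that $p$ violates b-blocking in $\mathcal G$.

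*Step 1: $p$ is a proper path.* Only $V_0$ is in $\mathbf X$ and only $V_k$ is in $\mathbf Y$, since otherwise a part of $p$ would be a shorter open walk. Suppose that $V_i=V_j$ with $0<i<j<k$, and cut out the loop. This preserves (O1). For (O2), only the joint $V_i$ needs checking, and only if $V_{i-1}\to V_i$. The loop is not a directed cycle, so following it from $V_i$ along forward edges leads to a collider of $p$, possibly $V_i$ itself. Hence $V_i\in\mathbf A$ and the shorter walk is open, a contradiction.

*Step 2: if $V_i$ is shielded, then (a) one of $V_{i-1},V_{i+1}$ is in $\mathbf Z$, or (b) $i=1$ and $V_0\leftarrow V_1$ is in $\mathcal G$.*

First let the shielding edge be in $\mathcal D'$. Since (O1) and (O2) do not depend on the direction of travel, we may assume that it is $V_{i-1}\to V_{i+1}$. Skip $V_i$. The only possible new collider is $V_{i+1}$, and it can be new only if $V_i\leftarrow V_{i+1}$. In that case acyclicity gives $V_{i-1}\to V_i$, so $V_i$ is a collider of $p$ and its parent $V_{i+1}$ is in $\mathbf A$. The shorter walk thus satisfies (O2). It must violate (O1), so $V_{i-1}\in\mathbf Z$.

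Now let the shielding edge be a deleted one. As $p$ is proper, $i=1$ and the edge is $V_0\to V_2$ with $V_2\in\mathbf C$. As just seen, $V_1\leftarrow V_2$ would put $V_2$ in $\mathbf A$, so (1) gives $V_1\to V_2$. Let $r$ be a causal path in $\mathcal D$ from $V_2$ to $\mathbf Y$ that avoids $\mathbf X$, and let $q=\langle V_0,V_1,V_2\rangle\oplus r$. Both $V_0$ and $V_1$ are parents of $V_2$. By acyclicity, $q$ is therefore a proper path whose only possible backward edge is $V_0\leftarrow V_1$. This edge is in $\mathcal D$, since otherwise $V_1\in\mathbf C$ and the first edge of $p$ would have been deleted. It is also directed in $\mathcal G$, since otherwise $q$ would violate b-amenability.

*Step 3: $p$ is of definite status and b-non-causal in $\mathcal G$.* A collider of $p$ cannot satisfy (b), and by (O1) it cannot satisfy (a). So every collider of $p$ is unshielded, and hence is a collider in $\mathcal G$.

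Unshielded nodes are of definite status by (F2). A shielded node is the tail of an edge of $p$ in $\mathcal G$. This is explicit in case (b). In case (a), it holds because the neighbor in $\mathbf Z$ is a collider by (O1), and so is a collider in $\mathcal G$. Thus $p$ is of definite status.

If $p$ were b-possibly causal, it would have no collider in $\mathcal G$, and so none in $\mathcal D$. By b-amenability it would start with $V_0\to V_1$. It would then be causal in $\mathcal D$, and its first edge would have been deleted.

*Step 4: $p$ is d-connecting in $\mathcal G$.* By (O1) and (F2), no definite non-collider is in $\mathbf Z$. Let $V_i\notin\mathbf Z$ be a collider, and let $d=\langle V_i,S,\dots\rangle$ be a shortest causal path from $V_i$ to $\mathbf Z$ in $\mathcal D$.

Suppose that $V_i-S$ is in $\mathcal G$. By R1, $S$ is adjacent to $V_{i-1}$ and $V_{i+1}$, and acyclicity gives $V_{i-1}\to S\leftarrow V_{i+1}$. Since $S\in\mathbf A$, both edges are in $\mathcal D'$ by (1). Replacing $V_i$ by $S$ gives an open walk of the same length with a smaller sum of distances, a contradiction.

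Hence $V_i\to S$ is in $\mathcal G$. Being a shortest causal path in a DAG, $d$ is chordless, so R1 directs each of its later edges in $\mathcal G$ in turn. Thus $V_i\in\mathrm{An}(\mathbf Z,\mathcal G)$.

Steps 1, 3 and 4 contradict b-blocking in $\mathcal G$. $\square$

**Proof of Lemma 4.6.** The first part replaces the case distinction in PKM's Lemma C.1 by a comparison of two DAGs. The other two parts follow the reasoning of their Lemma C.2 and of the easy direction of their Lemma C.3.

*b-amenability.* Suppose that $p=\langle X,V\rangle\oplus q$ is a proper b-possibly causal path from $X\in\mathbf X$ to $Y\in\mathbf Y$, with $X-V$ in $\mathcal G$. Passing to a subsequence creates no backward edge, so by Lemma 3.2 we may take $q$ to be chordless.

In $\mathcal D_X$, the path $q$ has no collider, so all of its edges point away from one of its nodes, say $T$. As $q$ is chordless, $T$ has no parent on $q$. Lemma 3.2, applied to $p(X,T)$, shows that $T$ has a parent on $p$. This parent must be $X$. Thus $X\to T\to\dots\to Y$ is a proper causal path, possibly with $T=Y$, and every node of $q$ descends from $T$. All nodes of $q$ are therefore forbidden in $\mathcal D_X$, and $q$ avoids $\mathbf Z$.

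In $\mathcal D_V$, the path $p$ is $X\leftarrow V\to\dots\to Y$ by Lemma 3.2, possibly with $V=Y$. It is proper, non-causal and d-connecting, a contradiction.

*b-forbidden set.* Let $W\notin\mathbf X$ lie on a proper b-possibly causal path $p$ from $X\in\mathbf X$ to $Y\in\mathbf Y$. As above, we may take $p(X,W)$ and $p(W,Y)$ to be chordless. By b-amenability, $p$ starts with a directed edge out of $X$. By Lemma 3.2, both parts of $p$ are causal in $\mathcal D_W$, and every b-possible descendant of $W$ in $\mathcal G$ is a descendant of $W$ in $\mathcal D_W$. These nodes are forbidden in $\mathcal D_W$, so none is in $\mathbf Z$.

*b-blocking.* Suppose that a proper b-non-causal definite status path from $\mathbf X$ to $\mathbf Y$ is d-connecting in $\mathcal G$. In any $\mathcal D\in[\mathcal G]$, it is non-causal by (F1). It is d-connecting there by (F2) and because $\mathrm{An}(\mathbf Z,\mathcal G)\subseteq\mathrm{An}(\mathbf Z,\mathcal D)$. This contradicts the criterion in $\mathcal D$. $\square$

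## C PROOF OF THE KNOWN CASE OF A DAG

We use two standard facts about DAGs. First, d-separation implies conditional independence in every consistent density (Pearl, 2009, Section 1.2). Second, every DAG has a centered linear Gaussian structural equation model, with positive error variances, whose only conditional independences are those given by d-separation (Spirtes et al., 2000, Chapter 3).

The link to d-separation in $\mathcal D'$ is due to van der Zander et al. (2014). The set $\mathbf O$ below is a variant of the optimal adjustment set of Henckel et al. (2022); see also Witte et al. (2020).

**Proof of Theorem 4.4.** Let $\mathcal D$ be the DAG, and define $\mathbf C$ and $\mathcal D'$ as in the proof of Lemma 4.5. Each node of $\mathbf C$ descends from $\mathbf X$ and has a causal path to $\mathbf Y$ inside $\mathbf C$.

If $\mathrm{De}(\mathbf C)$ meets $\mathbf X\cup\mathbf Z$, let $q$ be a shortest causal path from $\mathbf C$ to $\mathbf X\cup\mathbf Z$, say from $W$ to $T$. Its non-endpoint nodes avoid $\mathbf C\cup\mathbf X\cup\mathbf Z$. If it has positive length, as it must when $T\in\mathbf X$, then $\mathbf C\cap\mathbf Z=\emptyset$. Reversing $q$ and continuing from $W$ to $\mathbf Y$ inside $\mathbf C$ therefore shows:

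$(*)$ If $T\in\mathbf X$, then $\mathcal D'$ contains a proper non-causal path from $\mathbf X$ to $\mathbf Y$ that has no collider and avoids $\mathbf Z$.

*Soundness.* Assume the criterion. The b-forbidden set condition excludes $T\in\mathbf Z$, and b-blocking excludes $T\in\mathbf X$ by $(*)$. So $q$ does not exist, and the ancestral set $\mathbf N=\mathbf V\setminus\mathrm{De}(\mathbf C)$ contains $\mathbf X\cup\mathbf Z$. Put
$$\mathbf O=(\mathrm{Pa}(\mathbf C)\cup\mathbf Y)\setminus(\mathbf C\cup\mathbf X),\qquad \mathbf U=\mathbf O\setminus\mathbf Z .$$
A node of $\mathbf O$ has a causal path to $\mathbf Y$, possibly of length zero, whose other nodes are in $\mathbf C$. It cannot descend from $\mathbf X$, since it would then be in $\mathbf C$. Hence $\mathbf O\subseteq\mathbf N$, and $\mathbf N\cup\mathbf C$ is ancestral.

Next, $\mathbf Z$ d-separates $\mathbf X$ from $\mathbf U$. Otherwise there is a d-connecting path from $\mathbf X$ to some $U\in\mathbf U$, which we may take to be proper. Its nodes are ancestors of its endpoints or of $\mathbf Z$, so they lie in $\mathbf N$. Appending the causal path from $U$ to $\mathbf Y$ through $\mathbf C$ gives a proper d-connecting path. It is non-causal because $U\notin\mathrm{De}(\mathbf X)$, contrary to b-blocking.

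Since $\mathbf N$ and $\mathbf N\cup\mathbf C$ are ancestral, the density of $\mathbf C$ given $\mathbf N$ is $g(\mathbf c\mid\mathbf x,\mathbf o)=\prod_{V\in\mathbf C}f(v\mid\mathrm{pa}(v))$. Together with the d-separation, this gives
$$f(\mathbf c,\mathbf u\mid\mathbf x,\mathbf z)f(\mathbf z)=g(\mathbf c\mid\mathbf x,\mathbf o)f(\mathbf u\mid\mathbf x,\mathbf z)f(\mathbf z)=g(\mathbf c\mid\mathbf x,\mathbf o)f(\mathbf u,\mathbf z).$$
Integrating over $\mathbf Z\setminus\mathbf O$ turns the right side into $g(\mathbf c\mid\mathbf x,\mathbf o)f(\mathbf o)$. By the factorization under $do(\mathbf x)$, this equals $f(\mathbf c,\mathbf o\mid do(\mathbf x))$, because $\mathrm{An}(\mathbf O)$ avoids $\mathbf X\cup\mathbf C$ and $\mathrm{Pa}(\mathbf C)\subseteq\mathbf C\cup\mathbf O\cup\mathbf X$. As $\mathbf Y\subseteq\mathbf C\cup\mathbf U$, integrating over $(\mathbf C\cup\mathbf O)\setminus\mathbf Y$ yields the adjustment formula.

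*Completeness.* Let $\mathbf Z$ be an adjustment set. Any centered linear Gaussian model on $\mathcal D$, with some edge coefficients possibly zero, has $E[\mathbf Y\mid\mathbf x,\mathbf z]=B\mathbf x+\Gamma\mathbf z$ for some matrices $B$ and $\Gamma$. The adjustment formula gives
$$E[\mathbf Y\mid do(\mathbf x)]=B\mathbf x. \tag{2}$$
There is no causal path from $\mathbf X$ to $\mathbf Y$ in $\mathcal D'$. So every such model on $\mathcal D'$ has $B=0$, which means that $\mathbf X$ and $\mathbf Y$ are independent given $\mathbf Z$. Hence $\mathbf Z$ d-separates $\mathbf X$ and $\mathbf Y$ in $\mathcal D'$.

Suppose that $q$ exists. Then $T\in\mathbf Z$ by $(*)$. Take a proper causal path $p$ from $X\in\mathbf X$ to $Y\in\mathbf Y$ through $W$, and let $a\ge1$ and $b\ge0$ be the lengths of $p(X,W)$ and $q$. Give the edges of $p$ and $q$ coefficient $1$, all other edges coefficient $0$, and all errors variance $1$. Then $E[Y\mid do(\mathbf x)]=x$.

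If $b=0$, then $W\in\mathbf Z$ blocks $p$, so the coefficient of $x$ in $E[Y\mid\mathbf x,\mathbf z]$ is $0$. If $b>0$, then $p$ and $q$ share only $W$, and their only nodes in $\mathbf X\cup\mathbf Z$ are $X$ and $T$. The variable $X$ and the differences $W-X$, $T-W$ and $Y-W$ are independent, and the first two differences have variances $a$ and $b$. Hence
$$E[Y\mid\mathbf x,\mathbf z]=x+\frac{a}{a+b}(t-x).$$
In both cases the coefficient of $x$ is $b/(a+b)\ne1$, contradicting (2).

So $q$ does not exist, and the b-forbidden set condition (1) holds. The deleted edges all point into $\mathbf C$, so $\mathrm{An}(\mathbf Z,\mathcal D')=\mathrm{An}(\mathbf Z,\mathcal D)$. As shown directly after (O2), condition (1) also places every proper non-causal d-connecting path from $\mathbf X$ to $\mathbf Y$ inside $\mathcal D'$. Such a path would be d-connecting in $\mathcal D'$, which is impossible. Hence b-blocking holds. $\square$
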